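\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\epsilon}
\newcommand{\del}{\delta}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Zmn}{\mathbb{Z}_m^n}
\newcommand{\e}{\mathbf{e}}

\begin{document}
\title{Small metric cotype from the triangle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Veomett and Wildrick proved that a metric space bi-Lipschitz equivalent to an
ultrametric space has metric cotype $q$ for all $q>1$. We prove this in a few
lines, using only the triangle inequality for the $q$th power of an
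ultrametric. An extension of the argument confirms their conjecture that
infimal metric cotype never lies strictly between $1$ and $2$.
\end{abstract}
\maketitle

\section{Introduction}

Metric cotype was introduced by Mendel and Naor \cite{MN} as a description of
Rademacher cotype that refers only to distances. It has become a standard
obstruction to embeddings; see for instance \cite{EMN}. For a non-zero Banach
space the cotype exponent cannot be smaller than $2$, but Veomett and Wildrick
\cite{VW} discovered that for metric spaces it can. The purpose of this note is
to give a short explanation of their result.

We use the terminology of \cite{VW}. Throughout, $\e_1,\dots,\e_n$ is the
standard basis of $\Z^n$, and $\E_\ep$ and $\E_\del$ denote uniform averages
over $\ep\in\Zmn$ and $\del\in\{-1,0,1\}^n$. Integer vectors are added to
points of $\Zmn$ modulo $m$.

\begin{definition}[Mendel--Naor]
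For $1\leq p\leq q<\infty$, we say that $(X,d)$ supports a
\emph{$(p,q)$-metric cotype inequality} with constant $\Gamma\geq1$ if to each
positive integer $n$ one can assign a positive even integer $m=m(n)$ so that
\begin{equation}\label{cotype}
\sum_{j=1}^n \E_\ep\, d\big(f(\ep),f(\ep+\tfrac m2\e_j)\big)^p
\leq \Gamma^p m^p n^{1-p/q}\,\E_\del\E_\ep\, d\big(f(\ep),f(\ep+\del)\big)^p
\end{equation}
for all $f\colon\Zmn\to X$. We call $m(n)$ the \emph{scaling function}. The
case $p=q$ is a \emph{metric cotype $q$ inequality}. The infimum of those
$q\geq1$ for which $X$ supports a $(p,q)$-metric cotype inequality for some
$p\in[1,q]$ is denoted by $q_X$.
\end{definition}

A metric $\rho$ is an \emph{ultrametric} if
$\rho(x,y)\leq\max\{\rho(x,z),\rho(z,y)\}$ for all $x,y,z$. The main theorem of
\cite{VW} is the following.

\begin{theorem}[Veomett--Wildrick]\label{main}
If $(X,d)$ is bi-Lipschitz equivalent to an ultrametric space, then it supports
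a metric cotype $q$ inequality for each $q>1$. Consequently $q_X=1$.
\end{theorem}

The proof in \cite{VW} builds a separated tree structure on the image of $f$,
decomposes both sides of \eqref{cotype} along the tree, and compares the pieces
by the edge isoperimetric inequality of Bollob\'as and Leader \cite{BL}. We know
of one other route. The $q$th power of a finite ultrametric embeds isometrically
in $L_1$, so the theorem can be deduced from the case $p=1$ of the sharp torus
inequality for $L_1$ of Cheng, Wang, and Xiang \cite[Theorem~1.1]{CWX}. This
gives a smaller scaling function than ours, but it rests on cut decompositions
and a non-linear smoothing estimate.

The proof in Section~\ref{proof section} needs none of these tools and quotes
no result. It joins $\ep$ to $\ep+\frac m2\e_j$ by a path of unit steps.
Estimating along paths is a standard device, used for metric cotype in \cite{MN}
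and in the closing remark of Sun and Zhang \cite{SZ}. In an arbitrary metric
space it gives \eqref{cotype}, for $p=q$, only with a constant depending on $n$,
because H\"older's inequality costs a factor of order $m^{q-1}$. Our observation
is that this factor is absent for an ultrametric $\rho$, since $\rho^q$ itself
obeys the triangle inequality. For large $m$, the saving absorbs any constant
depending on $n$.

The remaining two sections are not needed for Theorem~\ref{main}. They identify
the spaces in which such a saving occurs. Say that $(X,d)$ \emph{contains paths}
if for every positive integer $k$ and every $L>1$ there are $\lambda>0$ and
$x_0,\dots,x_k\in X$ with
\begin{equation}\label{path}
|i-j|/L\leq\lambda\, d(x_i,x_j)\leq L|i-j|,\qquad 0\leq i,j\leq k.
\end{equation}

\begin{theorem}\label{gap}
If $(X,d)$ contains paths, then $q_X\geq2$. Otherwise, for each $q>1$ it
supports a metric cotype $q$ inequality with $\Gamma=1$ and a polynomially
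bounded scaling function. In particular, $q_X\notin(1,2)$ for every metric
space $X$.
\end{theorem}

The last assertion is \cite[Conjecture~1.6]{VW}. The first is essentially
\cite[Theorem~1.4]{VW}, as containing paths is a discrete form of Laakso's line
fitting condition \cite[Appendix]{TW}; we include a direct proof. The second
uses the submultiplicativity method of \cite{BMW} and \cite{MN}, whose
application to paths is described by Mendel in \cite{Mendel}.

\begin{corollary}\label{snowflake}
Let $1<s<\infty$, and suppose that $d$ is bi-Lipschitz equivalent to a metric
$\rho$ for which $\rho^s$ is also a metric. Then $(X,d)$ supports a metric
cotype $q$ inequality for each $q>1$.
\end{corollary}

Veomett and Wildrick asked whether the conclusion of Theorem~\ref{main} persists
when such a $\rho$ exists for every finite $s$. By Corollary~\ref{snowflake}, a
single $s>1$ is enough.

\section{The proof of Theorem \ref{main}}\label{proof section}

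\begin{proof}[Proof of Theorem \ref{main}]
Take an ultrametric $\rho$ on $X$ and $L\geq1$ with $\rho/L\leq d\leq L\rho$.
Given $q>1$ and $n$, let $m$ be any positive even integer with $m^{q-1}\geq3^n$.
For $f\colon\Zmn\to X$ and $v\in\Z^n$, put
$$N(v)=\E_\ep\,\rho\big(f(\ep),f(\ep+v)\big)^q.$$
Since $\rho$ is an ultrametric, $\rho(x,y)^q\leq\rho(x,z)^q+\rho(z,y)^q$. Apply
this with $x=f(\ep)$, $z=f(\ep+u)$, $y=f(\ep+u+v)$ and average over $\ep$. As
$\ep+u$ is uniformly distributed, we obtain $N(u+v)\leq N(u)+N(v)$. The vectors
$\e_j$ are $n$ of the $3^n$ elements of $\{-1,0,1\}^n$, and $N\geq0$, so
$$\sum_{j=1}^n N(\tfrac m2\e_j)\;\leq\;\frac m2\sum_{j=1}^n N(\e_j)
\;\leq\;\frac m2\,3^n\,\E_\del N(\del)\;\leq\; m^q\,\E_\del N(\del).$$
Replacing $\rho$ by $d$ costs a factor $L^q$ on each side, which gives
\eqref{cotype} with $p=q$ and $\Gamma=L^2$. Since $q>1$ was arbitrary, $q_X=1$.
\end{proof}

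\begin{remark}
Nothing is lost quantitatively. The argument in \cite{VW} also gives a constant
depending only on $L$, and it requires $m^{q-1}\geq n3^n$.
Remark~\ref{polynomial} below reduces our requirement to a polynomial one.
\end{remark}

\section{Chain inequalities}

Fix $q>1$ and a metric space $(X,d)$ with at least two points. For a positive
integer $k$, let $\beta_k$ be the least constant such that
\begin{equation}\label{chain}
d(x_0,x_k)^q\leq\beta_k\,k^{q-1}\sum_{i=1}^k d(x_{i-1},x_i)^q
\qquad\text{for all }x_0,\dots,x_k\in X.
\end{equation}
The triangle and H\"older inequalities give $\beta_k\leq1$, and a chain of the
form $a,\dots,a,b$ with $a\neq b$ gives $\beta_k\geq k^{1-q}$. Cutting a chain
of $kl$ steps into $k$ blocks of $l$ steps, and applying \eqref{chain} first to
the endpoints of the blocks and then within each block, shows that
\begin{equation}\label{submult}
\beta_{kl}\leq\beta_k\beta_l.
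\end{equation}

\begin{proposition}\label{transfer}
If $m=2k$ and $3n\beta_k\leq2$, then every $f\colon\Zmn\to X$ satisfies
\eqref{cotype} with $p=q$ and $\Gamma=1$.
\end{proposition}

\begin{proof}
Put $D(v)=\E_\ep\,d(f(\ep),f(\ep+v))^q$. Averaging \eqref{chain} over the chains
$x_i=f(\ep+i\e_j)$ gives $D(k\e_j)\leq\beta_kk^qD(\e_j)$.

We bound $D(\e_j)$ by a two-step comparison, as in \cite[Section~2]{MN}. The
chains $f(\ep),f(\ep+\del),f(\ep+\e_j)$ give
$$D(\e_j)\leq2^{q-1}\big(D(\del)+D(\e_j-\del)\big).$$
As $\del$ runs through the $3^{n-1}$ elements of $\{-1,0,1\}^n$ with $j$th
coordinate $1$, the vector $\e_j-\del$ runs through those with $j$th coordinate
$0$. Summing over these $\del$ yields
$D(\e_j)\leq3\cdot2^{q-1}\,\E_\del D(\del)$. Therefore
\[
\sum_{j=1}^nD(k\e_j)\leq\tfrac32\,n\beta_k\,m^q\,\E_\del D(\del)
\leq m^q\,\E_\del D(\del).\qedhere
\]
\end{proof}

\begin{remark}\label{polynomial}
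An ultrametric has $\beta_k=k^{1-q}$. Hence Theorem~\ref{main} holds, still with
$\Gamma=L^2$, for every positive even $m$ such that $(m/2)^{q-1}\geq3n/2$.
\end{remark}

\begin{lemma}\label{extremal}
If $\beta_k=1$ for every $k$, then $(X,d)$ contains paths.
\end{lemma}

\begin{proof}
Fix $k$, and take a sequence of non-constant chains $x_0,\dots,x_k$ along which
the ratio of the two sides of \eqref{chain} tends to $1$. For each chain choose
$\lambda>0$ so that the numbers $a_i=\lambda d(x_{i-1},x_i)$ satisfy
$\sum_i a_i^q=k$. Then $\lambda d(x_0,x_k)\to k$. After passing to a
subsequence, each $a_i$ converges to some $b_i\geq0$. We have $\sum_ib_i^q=k$
and, by the triangle inequality, $\sum_ib_i\geq k$. Since $t^q\geq1+q(t-1)$ for
$t\geq0$, with equality only at $t=1$, every $b_i$ equals $1$. For $i<j$,
$$\lambda d(x_0,x_k)-\sum_{r\leq i}a_r-\sum_{r>j}a_r
\;\leq\;\lambda d(x_i,x_j)\;\leq\;\sum_{i<r\leq j}a_r,$$
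and both bounds tend to $j-i$. Thus, for any $L>1$, the chains eventually
satisfy \eqref{path}.
\end{proof}

\section{The gap between $1$ and $2$}

\begin{proof}[Proof of Theorem \ref{gap}]
We may assume that $X$ has at least two points. Suppose first that $X$ does not
contain paths, and fix $q>1$. Lemma~\ref{extremal} provides $k$ with
$0<\beta_k<1$, and $k\geq2$ because $\beta_1=1$. Given $n$, let $t$ be the least
positive integer with $3n\beta_k^t\leq2$, and set $m=2k^t$. By \eqref{submult}
and Proposition~\ref{transfer}, inequality \eqref{cotype} holds with $p=q$ and
$\Gamma=1$. The minimality of $t$ gives $m\leq2k(3n/2)^\theta$, where
$\theta=\log k/\log(1/\beta_k)$.

Now suppose that $X$ contains paths and supports a $(p,q)$-metric cotype
inequality with constant $\Gamma$, where $1\leq p\leq q<2$. Fix $n$, write
$m=m(n)=2k$, and take $\lambda$ and $x_0,\dots,x_k$ as in \eqref{path} with
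$L=2$. Let $g(t)\in\{0,\dots,k\}$ be the distance from $t$ to $0$ in the cycle
$\Z_m$, and define
$$f(\ep)=x_{g(\ep_1+\dots+\ep_n)}.$$
The sum $t=\ep_1+\dots+\ep_n$ is uniformly distributed in $\Z_m$, and
$g(t+k)=k-g(t)$. Hence
$$\E_t|g(t+k)-g(t)|=\frac1k\sum_{i=0}^{k-1}|k-2i|
=\frac{\lceil k^2/2\rceil}{k}\geq\frac m4.$$
By \eqref{path} and Jensen's inequality, the left side of \eqref{cotype} is at
least $n(m/(8\lambda))^p$. On the other hand, $|g(t+u)-g(t)|\leq|u|$ for every
integer $u$, and $p\leq2$, so
$$\E_\del\E_\ep\,d\big(f(\ep),f(\ep+\del)\big)^p
\leq(2/\lambda)^p\,\E_\del|\del_1+\dots+\del_n|^p\leq(2/\lambda)^pn^{p/2}.$$
Inserting both estimates in \eqref{cotype} gives $n^{1/q-1/2}\leq16\Gamma$,
which fails for large $n$. Thus $q_X\geq2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{snowflake}]
Let $\rho/C\leq d\leq C\rho$. If $x_0,\dots,x_k$ satisfy \eqref{path} with
$L=2$, then the triangle inequality for $\rho^s$ gives
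$$k/2\leq\lambda d(x_0,x_k)
\leq C^2k^{1/s}\max_i\lambda d(x_{i-1},x_i)\leq2C^2k^{1/s}.$$
This is impossible for large $k$. So $X$ does not contain paths, and
Theorem~\ref{gap} applies.
\end{proof}

\end{document}
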